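\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\G}{\mathbb G}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\sm}{\mathsf m}
\newcommand{\one}{\mathbf 1}

\title[Sign-changing solutions on Carnot groups]{Sign-changing solutions of the Yamabe equation on arbitrary Carnot groups via bubbles on circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Yamabe equation on every Carnot group of homogeneous dimension at least three has sign-changing entire solutions of arbitrarily large finite energy. This extends to all Carnot groups a theorem of Ding for $\R^N$ and its known analogue for Heisenberg groups. No rotational symmetry or conformal inversion is required, and the positive solutions are not assumed to be unique or nondegenerate. The proof combines a reduction which is uniform in the number of bubbles with a degree argument on configurations of points lying on circles.

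\medskip
\noindent\textbf{Keywords:} Carnot groups; critical exponent; sign-changing solutions; min-max methods.

\noindent\textbf{2020 Mathematics Subject Classification:} 35R03, 35B33, 58E05.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\G$ be a Carnot group of dimension $N$, step $s$ and homogeneous dimension $Q\ge3$. Let $\delta_\lambda$ be its dilations, $\nabla$ a horizontal gradient and $\Delta$ the corresponding sub-Laplacian; see \cite{BLU}. Put $p=\frac{Q+2}{Q-2}$ and $\kappa=\frac{Q-2}2$. The completion $D$ of $C_c^\infty(\G)$ for the scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ embeds in $L^{p+1}(\G)$ by the Folland--Stein inequality. We study the Yamabe equation
\begin{equation}\label{Y}
-\Delta u=|u|^{p-1}u,\qquad u\in D,\tag{$\mathcal Y$}
\end{equation}
whose solutions are the critical points of
\[
J(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.
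\]
The problem is invariant under the noncompact group $\cG$ of similarities $g=(\xi,\lambda)\colon x\mapsto\xi\,\delta_\lambda x$, which acts by $(gu)(x)=\lambda^{-\kappa}u(g^{-1}x)$. Two solutions $u,v$ are \emph{equivalent} if $v=\pm gu$ for some $g\in\cG$. Let $E_0$ be the infimum of $J$ on $\{u\ne0:J'(u)u=0\}$. A \emph{ground state} is a positive solution of energy $E_0$. Garofalo and Vassilev \cite{GV} proved that ground states exist.

For $\G=\R^N$, Ding \cite{Ding} proved that \eqref{Y} has sign-changing solutions of unbounded energy. He transferred the equation to the sphere and recovered compactness from a group of rotations without finite orbits. Del Pino, Musso, Pacard and Pistoia \cite{DMPP} later constructed solutions made of one positive bubble and many negative bubbles at the vertices of a regular polygon. Ding's method was carried over to the Heisenberg groups by Maalaoui and Martino \cite{MM} and by Maalaoui, Martino and Tralli \cite{MMT}, and to fractional powers by Krist\'aly \cite{Kr}. These works use the Cayley transform and subgroups of the unitary group.

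It is natural to ask whether Ding's theorem holds on every Carnot group. Neither of the above methods applies in this generality. There may be no rotations: for the Engel group, the automorphisms preserving the horizontal metric form a finite group. Moreover, the positive solutions have not been classified (see \cite[Remark 1.7]{BCRR}), and the ground states are not known to be unique or nondegenerate. For recent progress on groups of Heisenberg type see Yang \cite{Yang}. As far as we know, even the existence of one sign-changing solution on a general Carnot group was open. We answer the question affirmatively.

\begin{theorem}\label{T1}
Let $\G$ be any Carnot group with $Q\ge3$. Then \eqref{Y} has a sequence of sign-changing solutions $u_m$ which converges in $L^1_{\rm loc}(\G)$ to a ground state. In particular, \eqref{Y} has infinitely many pairwise inequivalent sign-changing solutions.
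\end{theorem}

Our second result locates the energies of these solutions.

\begin{theorem}\label{T2}
The sequence in Theorem \ref{T1} can be chosen so that, for some integers $n_m\to\infty$,
\[
0<J(u_m)-n_mE_0\to0 .
\]
In particular, the energies of the sign-changing solutions of \eqref{Y} are unbounded.
\end{theorem}

As in \cite{DMPP}, the solutions consist of one positive bubble and many small negative ones. Here the positions of the negative bubbles are found by a min-max argument. We start from all configurations of $m$ points lying on a Euclidean circle. Circles have zero capacity in $\G$, and for this reason the min-max level exceeds $(m+1)E_0$ by an amount which tends to zero. The deformation therefore stays close to sums of ground states, and other positive solutions, if any exist, play no role.

The use of the topology of configurations of many bubbles goes back to Bahri and Coron \cite{BC}. Many-bump solutions without symmetry were constructed for subcritical Schr\"odinger equations by del Pino, Wei and Yao \cite{DWY}. Our treatment of degenerate ground states by a real-analytic reduction follows an idea of Simon \cite{Si}; see also \cite{ENS}.

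Section \ref{S2} collects the facts about a single bubble, and Section \ref{S3} contains the reduction. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Compactification}
We identify $\G$ with $\R^N$ by exponential coordinates and write $|\cdot|_e$ for the Euclidean norm. The fundamental solution $\Gamma$ of $-\Delta$ is positive, symmetric, smooth off the origin and homogeneous of degree $2-Q$; see Folland \cite{Fo}. Put $|x|=\Gamma(x)^{1/(2-Q)}$ and $Kf(x)=\int\Gamma(y^{-1}x)f(y)\,dy$. Let $[x]$ be a smooth function which equals $|x|$ for $|x|\ge2$ and takes values in $[1,2]$ elsewhere. Write $F(t)=|t|^{p-1}t$ and $g_*f=\lambda^{-2}gf$, so that $Kg_*f=gKf$ and $\int(gu)(g_*f)=\int uf$.

We use two known results on ground states.
\begin{itemize}
\item Every sequence of ground states has a subsequence which converges in $D$ after applying suitable elements of $\cG$ \cite[Theorem 6.1]{GV}.
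\item Every ground state $V$ is bounded by a multiple of $[x]^{2-Q}$ \cite[Theorem 3.4]{BU}.
\end{itemize}
Since $V=K(V^p)$, it follows that $V$ is continuous and $V/\Gamma\to\int V^p$ at infinity.

Fix a ground state $U$. On $\Sp=\G\cup\{\infty\}$ put
\[
\hat u=\frac uU,\qquad d\mu=U^{p+1}dx,\qquad k(x,y)=\frac{\Gamma(y^{-1}x)}{U(x)U(y)},\qquad \cK f=\int k(\cdot,y)f(y)\,d\mu(y).
\]
Thus $\cK f=K(U^pf)/U$ and $\cK1=1$. The kernel $k$ extends continuously to $\Sp\times\Sp$, with value $+\infty$ on the diagonal. The norms $\|\cdot\|_\gamma$ refer to $\mu$. Let $X=\{u:\hat u\in C(\Sp)\}$, with norm $\|\hat u\|_\infty$.

By Bonk and Kleiner \cite[Lemma 2.2]{BK}, there is a metric $\rho$ on $\Sp$ with $\rho(x,y)\approx|y^{-1}x|/([x][y])$ and $\rho(x,\infty)\approx1/[x]$. For its balls one has
\[
k\approx\rho^{2-Q},\qquad \mu(B(x,t))\approx t^Q\quad(0<t\le1),
\]
as one sees by distinguishing whether $t[x]$ is small or not. We also have, uniformly,
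\begin{equation}\label{kcont}
k(x',y)/k(x,y)\to1\quad\text{as}\quad\rho(x,x')/\rho(x,y)\to0 .
\end{equation}
Indeed, consider a sequence of such triples. If $[x]/[y]$ and $[x']/[y]$ both tend to infinity, then $k(x,y)U(y)$ and $k(x',y)U(y)$ both tend to $1/\int U^p$. If, say, $[x']/[y]$ is bounded, then $|x^{-1}x'|$ is both $o(|y^{-1}x|)$ and $o([x'])$. In that case the quotients of the values of $\Gamma$ and of $U$ tend to $1$ separately.

Splitting into dyadic annuli shows that $\cK\colon L^\gamma\to C(\Sp)$ is compact for $\gamma>Q/2$, and gives
\begin{equation}\label{K1}
\|\cK f\|_1\le\|f\|_1,\qquad\|\cK f\|_\infty\lesssim\|f\|_1^{2/Q}\|f\|_\infty^{1-2/Q}.
\end{equation}
With $\rho=\rho(\cdot,\omega)$ and $0<r\le1$, it also gives
\begin{equation}\label{K2}
\cK\big((r+\rho)^{-\gamma}\big)\lesssim
\begin{cases}(r+\rho)^{2-\gamma},&2<\gamma<Q,\\ r^{Q-\gamma}(r+\rho)^{2-Q},&\gamma>Q.\end{cases}
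\end{equation}

If ground states $V_n$ converge in $D$, then they converge in $X$. To see this, write $\hat V_n=\cK(\hat V_n^{p-1}\hat V_n)$ and split $\hat V_n^{p-1}$ into a uniformly bounded part and a part which is small in $L^{Q/2}$. The Hardy--Littlewood--Sobolev inequality bounds $\hat V_n$ in every $L^\gamma$ with $\gamma<\infty$, and the compactness of $\cK$ applies. In particular $g\mapsto gU$ is continuous into $X$. Hence so is $g\mapsto gu=(\hat u\circ g^{-1})\,gU$, for every $u\in X$.

\subsection{A manifold of profiles}
We first define a centre. Fix $0\le\psi_0\in C_c^\infty(\G)$ with $\psi_0\ne0$. For $u\in L^{p+1}(\G)$ the function $g\mapsto\int u\,g_*\psi_0$ tends to zero at infinity on $\cG$. For ground states its maximum is larger than some fixed $\vartheta>0$. Let $\Upsilon\ge0$ be smooth and vanish exactly on $(-\infty,\vartheta]$. Put $d\nu_u=\Upsilon(\int u\,g_*\psi_0)\,dg$, where $dg$ is a left Haar measure. When $\nu_u\neq0$, define $\beta(u)=(\xi_0,\lambda_0)\in\cG$ by
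\[
\int\log(\lambda/\lambda_0)\,d\nu_u(\xi,\lambda)=0,\qquad\int\xi_0^{-1}\xi\,d\nu_u(\xi,\lambda)=0 .
\]
The second equation is solved uniquely, layer by layer. The map $\beta$ is smooth on an open set containing the ground states, and $\beta(gu)=g\beta(u)$. Thus the set $\cM$ of ground states with $\beta=\mathrm{id}$ is compact in $D$ and in $X$. We take $U\in\cM$.

The embedding $D\subset L^2(U^{p-1}dx)$ is compact. We can therefore choose $\psi=(\psi_1,\dots,\psi_l)$ in $C_c^\infty(\G)$, with $\psi_0,\dots,\psi_l$ linearly independent, so that $J''(V)$ is positive definite on $\{w:\int w\psi_j=0,\ 0\le j\le l\}$ for all $V\in\cM$. For $W$ near $\cM$ in $X$ put
\[
e(W)=\frac{\int W\psi}{\int W\psi_0}\in\R^l,\qquad\psi_W=\psi-e(W)\psi_0,\qquad\text{so that }\int W\psi_W=0 .
\]
The operator
\begin{equation}\label{lin}
(w,d)\mapsto\Big(w-K(pW^{p-1}w+d\cdot\psi_W),\ \int w\psi_W\Big)
\end{equation}
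on $X\times\R^l$ is Fredholm of index zero. It is injective when $W=V\in\cM$. Indeed, on $\{w\in D:\int w\psi_V=0\}$ the form $J''(V)$ is negative at $V$ and positive definite on a hyperplane, so it is nondegenerate. Hence \eqref{lin} is uniformly invertible for $W$ near $\cM$.

The map $W\mapsto K(W^p)$ is real analytic near $\cM$ in $X$. By the implicit function theorem, the functions $W$ near $\cM$ which satisfy
\[
-\Delta W=W^p+c(W)\cdot\psi_W\quad\text{for some }c(W)\in\R^l
\]
form an analytic manifold $\cW\subset X$ with local coordinates $e$. Since $J'(W)W=0$, the function $\varphi(W)=J(W)=\frac1Q\int W^{p+1}$ is analytic on $\cW$. It satisfies $\varphi\ge E_0$, with equality exactly at ground states.

If $V\in\cM$ and $g$ is near the identity, then $gV\in\cW$, and $e(gV)$ is smooth in $g$. So $g\mapsto gV$ is smooth into $X$. For $Y$ in the Lie algebra of $\cG$ we denote the corresponding derivative by $YV$. It depends continuously on $V$ and satisfies $YV=K(pV^{p-1}YV)$. Since $\beta(gV)=g$, the set $\Sigma=\{W\in\cW:\beta(W)=\mathrm{id}\}$ is a smooth manifold near $\cM$, and
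\begin{equation}\label{split}
T_V\cW=\{YV\}\oplus T_V\Sigma,\qquad V\in\cM .
\end{equation}

Given signs $\sigma_i$ and pairs $(g_i,W_i)\in\cG\times\Sigma$, we shall solve the constrained problem
\begin{equation}\label{con}
u=K\Big(F(u)+\sum_i\sigma_ic_i\cdot g_{i*}\psi_{W_i}\Big),\qquad\int u\,g_{i*}\psi_{W_i}=0\ \text{ for all }i,
\end{equation}
for $u\in X$ and $c_i\in\R^l$. A family of solutions which is $C^1$ in $X$ is also $C^1$ in $D$. Differentiating the constraints, and writing $Y_i=g_i^{-1}\dot g_i$, we obtain
\begin{equation}\label{dJ}
\frac d{dt}J(u)=\sum_ic_i\cdot A(\sigma_ig_i^{-1}u,W_i)(Y_i,\dot W_i),\qquad
A(v,W)(Y,\dot W)=\dot e\int v\psi_0-\int v\,Y_*\psi_W .
\end{equation}
For $V\in\cM$ we have $A(V,V)(Y,\dot W)=\int(YV+\dot W)\psi_V$. By \eqref{split}, this is an isomorphism onto $\R^l$.

With a single index, $u=gW$ solves \eqref{con}, and it is $C^1$ in $(g,W)$ by the invertibility of \eqref{lin}. Thus
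\begin{equation}\label{gauge}
c(W)\cdot A(W,W)(Y,\dot W)=d\varphi(\dot W).
\end{equation}
In particular, critical points of $\varphi|_\Sigma$ near $\cM$ have $c(W)=0$, and so are critical on $\cW$. By the \L ojasiewicz gradient inequality they lie in $\cM$. Consequently, inside a fixed small neighbourhood of $\cM$, the sets
\[
\Sigma_\eta=\{W\in\Sigma:\varphi(W)\le E_0+\eta\},\qquad0<\eta\le\eta_0,
\]
are compact manifolds with possibly empty boundary. They shrink to $\cM$ as $\eta\to0$, and on them $c(W)$ and $d\varphi$ vanish only on $\cM$.

\begin{lemma}\label{L1}
Let $W\in\Sigma_{\eta_0}$ and $g\in\cG$. Suppose that $w,f\in X$ and $d,a\in\R^l$ satisfy
\[
w-K\big(p(gW)^{p-1}w+d\cdot g_*\psi_W\big)=f,\qquad\int w\,g_*\psi_W=a .
\]
Then, uniformly in $W$ and $g$,
\[
|w-f|\lesssim K\big((gU)^{p-1}|f|\big)+|a|\,gU,\qquad|d|\lesssim\int(gU)^p|f|+|a| .
\]
\end{lemma}

\begin{proof}
The statement is invariant under $\cG$, so let $g=\mathrm{id}$. Put $\mathcal Lh=\cK(p\hat W^{p-1}h)$ and fix an integer $n>Q/2$. The kernels of $\mathcal L,\dots,\mathcal L^{n}$ are $O(k)$, and that of $\mathcal L^n$ is bounded. The function $w'=\hat w-\sum_{j=0}^{n-1}\mathcal L^j\hat f$ solves the same system with right-hand sides $\mathcal L^n\hat f$ and $a+O(\|\hat f\|_1)$. The invertibility of \eqref{lin} gives $\|w'\|_\infty+|d|\lesssim\|\hat f\|_1+|a|$. Finally, $\|\hat f\|_1\lesssim\cK|\hat f|$ everywhere.
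\end{proof}

\subsection{Polar coordinates}
The next lemma lets us treat concentration at $\infty$ in the same way as concentration at any other point.

\begin{lemma}\label{L2}
There are $r_0>0$ and a homeomorphism $(\omega,r)\mapsto g(\omega,r)$ of $\Sp\times(0,r_0)$ onto an open subset of $\cG$ with the following properties.
\begin{itemize}
\item[(i)] $\widehat{g(\omega,r)U}\approx r^\kappa(r+\rho(\cdot,\omega))^{-2\kappa}$.
\item[(ii)] The vector field $r\partial_r$ is smooth, and $Y=g^{-1}r\partial_rg$ is bounded.
\item[(iii)] $\langle gYV,U\rangle\ge\frac\kappa4\langle gV,U\rangle$ for all $V\in\cM$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda V=\frac d{d\lambda}\big|_{\lambda=1}(0,\lambda)V$. The functions $\Lambda V/V$, $V\in\cM$, form a compact subset of $C(\Sp)$. They equal $-\kappa$ at $0$ and $\kappa$ at $\infty$. Let $h\ge1$ be smooth, with $h(a)=1$ for $a\le1$ and $h(a)=a^2$ for $a\ge2$. For $|\theta|=1$ the quantity
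\[
\Xi(a)=a\partial_a\log\big(h(a)^\kappa V(\delta_a\theta)\big)=\kappa\frac{ah'(a)}{h(a)}-\kappa-\frac{\Lambda V}V(\delta_a\theta)
\]
is bounded and tends to zero as $a\to0$ or $a\to\infty$, uniformly in $V$ and $\theta$. Hence there are $t_0\in(0,\frac12)$ and a decreasing diffeomorphism $a(t)$ of $(0,\infty)$ such that
\[
a(t)=1/t\ \text{ for }t\le t_0,\qquad a(t)=a_\infty/t\ \text{ for large }t,\qquad\Big|\frac{ta'(t)}{a(t)}\,\Xi(a(t))\Big|\le\frac\kappa2 .
\]
It suffices to let $\log a$ decrease slowly in $\log t$ on the range where $\Xi$ is not small.

Put $t=r[\omega]$. For $t\le t_0$ let $g(\omega,r)=(\omega,r[\omega]^2)$. For $|\omega|\ge2$ let
\[
g(\omega,r)=(\delta_{\lambda a(t)}\theta,\lambda),\qquad\lambda=\frac1{r\,h(a(t))},\qquad\theta=\delta_{1/|\omega|}\omega,
\]
and let $g(\infty,r)=(0,1/r)$. For small $r_0$ these cases cover everything, and the formulas agree on the overlap. The first case is characterized by $\lambda\le t_0[\xi]$. In the second, $|\xi|/\lambda$ determines $t$, and then $\lambda$ determines $r$. For large $t$ we have $g=(\delta_{a_\infty/r^2}\omega^*,1/r)$ with $\omega^*=\delta_{|\omega|^{-2}}\omega$. So $g$ is a diffeomorphism onto its image if $\omega^*$ is used as a chart at $\infty$.

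If $t\le t_0$, then $Y=\Lambda$. If $t\ge t_0$, then $g=(0,\lambda)(\delta_a\theta,1)$, where $a$, $r\partial_r\log a$ and $r\partial_r\log\lambda$ are bounded. This proves (ii).

For (i) we use $\widehat{gU}(x)\approx\lambda^\kappa[x]^{2\kappa}(\lambda+|\xi^{-1}x|)^{-2\kappa}$. If $t\le t_0$, the claim follows from $r[\omega]/[x]+\rho(x,\omega)\approx r+\rho(x,\omega)$. If $t\ge t_0$, it follows from $|\xi|\lesssim\lambda\approx1/r$ and $\rho(\omega,\infty)\lesssim r$.

The quotient $\langle gYV,U\rangle/\langle gV,U\rangle$ is the mean of $(YV/V)\circ g^{-1}$ for the measure $\widehat{gV}d\mu$. After normalization this measure has density $O(k(\cdot,\omega))$, so the densities are uniformly integrable. Consider a sequence with $r\to0$. If $t\to0$, then $g^{-1}x\to\infty$ in measure, and the mean tends to $\kappa$. If $t$ stays away from zero, then $\lambda\to\infty$, and the mean differs by $o(1)$ from
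\[
\frac{YV}V(g^{-1}0)=r\partial_r\log\big(r^\kappa h(a)^\kappa V(\delta_a\theta^{-1})\big)\ge\frac\kappa2 .
\]
This proves (iii) for small $r_0$.
\end{proof}

\section{A reduction with arbitrarily many bubbles}\label{S3}

A \emph{configuration} is a family $(g_i,W_i)_{i=0}^m$ in $\cG\times\Sigma_\eta$ such that $g_0^{-1}g_i=g(\omega_i,r_i)$ for $i\ge1$. We take $\sigma_0=1$ and $\sigma_i=-1$ for $i\ge1$. For $i\ge1$ put
\[
\tau_i=r_i^\kappa,\qquad P_i=\sum_{j\ne0,i}\tau_jk(\omega_i,\omega_j),\qquad P=\max_{i\ge1}P_i,\qquad L=\sum_{i\ge1}\langle g_0U,g_iU\rangle\approx\sum_{i\ge1}\tau_i .
\]
Everything is equivariant under a simultaneous left multiplication of the $g_i$, so in the estimates we assume $g_0=\mathrm{id}$. In this section integrals are taken with respect to $\mu$. Set
\[
b_i=r_i^\kappa(r_i+\rho(\cdot,\omega_i))^{-2\kappa},\qquad b_0=1,\qquad\tau_0=L,\qquad V_i=\widehat{g_iW_i},\qquad\chi_i=U^{-p}g_{i*}\psi_{W_i}.
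\]
Then $V_i\approx b_i$, $|\chi_i|\lesssim b_i^p$, $V_i=\cK(V_i^p+c(W_i)\cdot\chi_i)$ and $\int V_i\chi_i=0$. For $i\ge1$ let
\[
\sm_i=\int V_i\approx\tau_i,\qquad\alpha_i=V_0(\omega_i)\approx1,\qquad\pi_i=\sum_{j\ne0,i}\sm_jk(\omega_i,\omega_j)\approx P_i .
\]
Fix $M$, independent of $m$ and $\eta$, such that $P_i\ge M$ implies $\pi_i\ge\alpha_i+1$. A configuration is \emph{admissible} if $P<4M$ and $L<2\varepsilon$.

In this section all configurations are admissible. \emph{Constants are independent of $m,\varepsilon,\eta$, and $o(1)$ tends to zero as $(\varepsilon,\eta)\to0$, uniformly in $m$ and in the configuration.}

The bound on $P$ gives $\sqrt{r_j}\lesssim\rho(\omega_i,\omega_j)$. So the balls $B_i=B(\omega_i,c\sqrt{r_i})$, $i\ge1$, are disjoint for a small fixed $c$. Let $B$ be their union, and put
\[
B_i'=B(\omega_i,r_i^{3/4})\subset B_i,\qquad T=\sum_{j\ge1}b_j\one_{\Sp\setminus B_j}.
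\]
If $\omega_i$ is the centre nearest to $x$, then $\rho(x,\omega_j)\ge\frac12\rho(\omega_i,\omega_j)$ for all $j$. Together with Minkowski's inequality this gives
\begin{equation}\label{G1}
b_i\gtrsim1\text{ on }B_i,\qquad T\lesssim1,\qquad\|T\|_\gamma\lesssim L\ \text{ for each fixed }1\le\gamma<\tfrac Q{Q-2}.
\end{equation}
For $i\ge1$ we have $b_i^{p-1}=r_i^2(r_i+\rho)^{-4}$ and $b_i^p=r_i^{\kappa+2}(r_i+\rho)^{-Q-2}$. Direct integration, \eqref{K1} and \eqref{K2} give
\begin{gather}
\int b_i^p\approx\tau_i,\qquad\int_{B_i}(b_i+b_i^{p-1})+\int_{\Sp\setminus B_i'}b_i^p=o(\tau_i),\label{G2}\\
\cK b_i^p\approx b_i,\qquad\cK(\one_{\Sp\setminus B_i'}b_i^p)=o(1)b_i,\label{G3}\\
\cK b_i^{p-1}\lesssim1,\qquad\cK(\one_{\Sp\setminus B_i}b_i^{p-1})=o(1),\qquad\cK(\one_{B_i}b_i^{p-1})=o(1)b_i\ \text{ off }B_i.\label{G4}
\end{gather}
For the second estimate in \eqref{G3}, take $\gamma=Q+1$ in \eqref{K2}. Taking $\gamma=\frac52$ gives $\cK b_i^{p-1}\lesssim(r_i/(r_i+\rho))^{1/2}$. This proves the last estimate in \eqref{G4} on $2B_i\setminus B_i$, and off $2B_i$ it follows from \eqref{G2}. Since $b_j\lesssim\tau_jk(\cdot,\omega_j)$ for $j\ge1$, we also obtain from \eqref{G2} and \eqref{G3}
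\begin{equation}\label{G5}
\sum_{j\ne i}\int b_i^pb_j\lesssim\tau_i\quad(i\ge0),\qquad\sum_{j\ne i}\int_{\Sp\setminus B_i'}b_i^pb_j=o(\tau_i)\quad(i\ge1).
\end{equation}

We begin with the linear problem. Let $q=pV_0^{p-1}+\sum_{i\ge1}\one_{B_i}pV_i^{p-1}$, and put
\[
\|(w,d)\|_*=\|w\|_\infty+|d_0|+\max_{i\ge1}|d_i|/\tau_i,\qquad(w,d)\in C(\Sp)\times(\R^l)^{m+1}.
\]

\begin{lemma}\label{L3}
For small $\varepsilon,\eta$ and every $(f,a)\in C(\Sp)\times(\R^l)^{m+1}$, the system
\begin{equation}\label{linsys}
w-\cK\Big(qw+\sum_{i\ge0}d_i\cdot\chi_i\Big)=f,\qquad\int w\chi_i=a_i\quad(i\ge0)
\end{equation}
has a unique solution. It satisfies $\|(w,d)\|_*\lesssim\|(f,a)\|_*$ and
\begin{equation}\label{L1est}
\|w\|_1+|d_0|\lesssim\|f\|_1+|a_0|+L\|(w,d)\|_* .
\end{equation}
\end{lemma}

\begin{proof}
By the Fredholm alternative it is enough to prove the estimates. Let $\mathfrak n=\|(w,d)\|_*$. Write $w=f+\sum_{j\ge0}\cK G_j$, where
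\[
G_0=pV_0^{p-1}w+d_0\cdot\chi_0,\qquad G_j=\one_{B_j}pV_j^{p-1}w+d_j\cdot\chi_j\quad(j\ge1).
\]
For $j\ge1$, \eqref{G2}--\eqref{G4} give $\|G_j\|_1\le o(\tau_j)\mathfrak n$, and $|\cK G_j|\le o(1)\mathfrak nb_j$ off $B_j$. Lemma \ref{L1} for $(g_0,W_0)$, with right-hand side $f+\sum_{j\ge1}\cK G_j$, now gives \eqref{L1est}.

For $i\ge1$ define
\begin{equation}\label{fi}
f_i=w-\cK(pV_i^{p-1}w+d_i\cdot\chi_i)=f+\sum_{j\ne i}\cK G_j-\cK(\one_{\Sp\setminus B_i}pV_i^{p-1}w).
\end{equation}
The first expression shows that $|f_i|\lesssim\mathfrak n$ on $\Sp$. By \eqref{K1}, \eqref{G1} and \eqref{G4},
\begin{equation}\label{local}
\sup_{\Sp\setminus B}|w-f|+\sup_{B_i}|f_i-f|\lesssim\mathfrak r:=\|w\|_1^{2/Q}\mathfrak n^{1-2/Q}+|d_0|+o(1)\mathfrak n .
\end{equation}
Apply Lemma \ref{L1} for $(g_i,W_i)$ with right-hand side $f_i$, and split $f_i$ into its parts on and off $B_i$. This yields
\[
\sup_{B_i}|w|+|d_i|/\tau_i\lesssim\|(f,a)\|_*+\mathfrak r+o(1)\mathfrak n .
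\]
By \eqref{local} the same bound holds for $|w|$ off $B$ and for $|d_0|$, hence for $\mathfrak n$. Inserting \eqref{L1est} and using Young's inequality, we get $\mathfrak n\lesssim\|(f,a)\|_*$.
\end{proof}

We look for a solution of \eqref{con} of the form
\[
\hat u=v_*+w,\qquad v_*=V_0-\sum_{i\ge1}V_i,\qquad c_i=c(W_i)+\sigma_id_i .
\]
Then \eqref{con} becomes \eqref{linsys} with $a_i=-\int v_*\chi_i$ and $f=\cK(R+\mathcal N(w))$, where
\[
R=F(v_*)-\sum_{i\ge0}\sigma_iV_i^p,\qquad\mathcal N(w)=F(v_*+w)-F(v_*)-qw .
\]

\begin{lemma}\label{L4}
There are constants $C_0,\gamma_0>0$ such that, for small $\varepsilon,\eta$, problem \eqref{con} has exactly one solution with $w\in\mathcal U=\{\|w\|_\infty\le C_0,\ \|w\|_1\le\gamma_0\}$. The function $u\in X$ depends in a $C^1$ way on the configuration. Moreover,
\begin{equation}\label{west}
\|w\|_1\lesssim L,\qquad|d_i|\lesssim\tau_i\ \ (i\ge0),\qquad w=o(1)\ \text{ off }B .
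\end{equation}
The functions $f_i-\cK R$, with $f_i$ as in \eqref{fi}, are $O(1)$ on $\Sp$ and $o(1)$ on $B_i$.
\end{lemma}

\begin{proof}
By \eqref{G5} we have $|a_i|\lesssim\tau_i$. Since $v_*=-V_i+O(1)$ on $B_i$ and $v_*=V_0+O(T)$ off $B$,
\begin{equation}\label{Rest}
|R|\lesssim T+\sum_{i\ge1}\one_{B_i}b_i^{p-1}.
\end{equation}
Thus $\|R\|_1\lesssim L$ and $\|\cK R\|_\infty\lesssim1$, and $\cK R=o(1)$ off $B$.

Let $\mathcal Tw$ be the first component of the solution of \eqref{linsys} with $f=\cK(R+\mathcal N(w))$. By Lemma \ref{L3}, the function $w^1=\mathcal T0$ satisfies $\|w^1\|_1\lesssim L$ and $\|w^1\|_\infty\le C_0-1$ for some constant $C_0$. If $\|w\|_\infty\le C_0$, then
\begin{equation}\label{Nest}
|F'(v_*+w)-q|\lesssim\sum_{i\ge1}\one_{B_i}b_i^{(p-2)_+}+\one_{\Sp\setminus B}(T+|w|).
\end{equation}
Here we used $V_0\approx1$. For each $\gamma>0$ we have $b_i^{(p-2)_+}\le\gamma b_i^{p-1}+C_\gamma$, and $\mu(B)=o(1)$. Hence \eqref{K1} and \eqref{G4} give
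\[
\big\|\cK|F'(v_*+w)-q|\big\|_\infty\le o(1)+C\|w\|_1^{2/Q}.
\]
For small $\gamma_0$, the map $\mathcal T$ therefore has Lipschitz constant at most $\frac12$ on $\mathcal U$ in the uniform norm, and $\|\mathcal Tw^1-w^1\|_\infty=o(1)$. So $\mathcal T$ has a unique fixed point $w$ in $\mathcal U$. It satisfies $\|w-w^1\|_\infty=o(1)$ and lies in the interior of $\mathcal U$. The linearization at $w$ is a small perturbation of \eqref{linsys}, and so is invertible. The implicit function theorem applied to \eqref{con}, together with uniqueness, gives the $C^1$ dependence.

We now know that $\|(w,d)\|_*\lesssim1$, $\|w\|_1=o(1)$ and $\|\cK\mathcal N(w)\|_\infty=o(1)$. Thus \eqref{L1est} gives $d_0=o(1)$, and $\mathfrak r=o(1)$ in \eqref{local}. This proves the assertions on $f_i$ and on $w$ off $B$. Finally, \eqref{Nest} gives $\|\mathcal N(w)\|_1\lesssim L+o(1)\|w\|_1$, and then \eqref{L1est} gives $\|w\|_1+|d_0|\lesssim L$.
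\end{proof}

The \emph{reduced energy} $\Phi=J(u)$ is a $C^1$ function of the admissible configuration. Fix a left-invariant Riemannian metric on $\cG$ and a Riemannian metric on $\Sigma$. We measure a tangent vector to the space of configurations by the maximum of the lengths of its $2(m+1)$ components, and $|d\Phi|$ denotes the dual norm.

\begin{lemma}\label{L5}
For small $\varepsilon,\eta$ we have $|c_i|\lesssim|d\Phi|$ for all $i$, and there are numbers $\theta_i\approx1$ such that
\begin{align}
\Phi&=\sum_{i\ge0}\varphi(W_i)+\sum_{i\ge1}\sm_i\big(\alpha_i-\tfrac12\pi_i\big)+o(L),\label{E1}\\
\partial_{W_i}\Phi&=d\varphi(W_i)+O(\tau_i)\qquad(i\ge0),\label{E2}\\
r_i\partial_{r_i}\Phi&=\theta_i\sm_i(\alpha_i-\pi_i)+o(\tau_i)\qquad(i\ge1).\label{E3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{G5} and \eqref{west}, $\int b_i^p|\hat u-\sigma_iV_i|\lesssim\tau_i$. Therefore
\[
A(\sigma_ig_i^{-1}u,W_i)=A(W_i,W_i)+O(\tau_i),
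\]
and these maps are uniformly invertible. Now \eqref{dJ} gives $|c_i|\lesssim|d\Phi|$, and together with \eqref{gauge} it gives \eqref{E2}.

Next, $V_j=\cK((1+o(1))V_j^p)$, so $\int V_j^p=(1+o(1))\sm_j$ for $j\ge1$. Using \eqref{kcont} on $B_j'$ and \eqref{G3} off $B_j'$, we find
\begin{equation}\label{tail}
V_j=(1+o(1))\,\sm_jk(\cdot,\omega_j)\quad\text{off }B_j .
\end{equation}
The function $H_i=v_*+V_i$ is bounded on $B_i$. By \eqref{tail}, \eqref{kcont} and the equicontinuity of the functions $V_0$,
\begin{equation}\label{back}
H_i=\alpha_i-\pi_i+o(1)\quad\text{on }B_i' .
\end{equation}

\emph{Proof of \eqref{E3}.} Let $V\in\cM$ be nearest to $W_i$ in $X$, and let $Y$ be the generator from Lemma \ref{L2} at $g_i$. Put $\bar V=\widehat{g_iV}$ and $z=\widehat{g_iYV}$. Then $|z|\lesssim b_i$ and $z=\cK(p\bar V^{p-1}z)$. By Lemma \ref{L2}(iii), $\theta_i:=\sm_i^{-1}\int z\approx1$. Since $c_i=c(W_i)-d_i=o(1)$, formulas \eqref{dJ} and \eqref{gauge} give
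\[
r_i\partial_{r_i}\Phi=-d_i\cdot A(W_i,W_i)(Y,0)+o(\tau_i)=-d_i\cdot\int z\chi_i+o(\tau_i).
\]
Multiply the first equality in \eqref{fi} by $p\bar V^{p-1}z$ and integrate. The two terms containing $w$ cancel up to $o(\tau_i)$. The last assertion of Lemma \ref{L4} then gives
\[
-d_i\cdot\int z\chi_i=\int p\bar V^{p-1}z\,\cK R+o(\tau_i)=\int zR+o(\tau_i).
\]
By \eqref{Rest} and \eqref{G4},
\[
\int_{\Sp\setminus B_i}|zR|\lesssim\tau_i\,\cK(\one_{\Sp\setminus B_i}|R|)(\omega_i)=o(\tau_i).
\]
On $B_i$ we have $R=pV_i^{p-1}H_i+O(b_i^{(p-2)_+})$. Hence \eqref{G2} and \eqref{back} give
\[
\int zR=(\alpha_i-\pi_i)\int p\bar V^{p-1}z+o(\tau_i)=(\alpha_i-\pi_i)\int z+o(\tau_i).
\]

\emph{Proof of \eqref{E1}.} By \eqref{G2}, \eqref{west} and \eqref{Rest},
\[
\int(|v_*|+|w|)^{p-1}w^2+\int|Rw|+\sum_{i\ge0}(|c_i|+|d_i|)|a_i|=o(L).
\]
Testing the equation for $w$ with $w$ shows that $\langle Uw,Uw\rangle=o(L)$. Also $J'(u)(Uw)=\sum\sigma_ic_i\cdot a_i=o(L)$. Taylor's formula therefore gives $\Phi=J(Uv_*)+o(L)$.

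The function
\[
\frac{|v_*|^{p+1}}{p+1}-\sum_{i\ge0}\frac{V_i^{p+1}}{p+1}-\sum_{i\ne j}\sigma_i\sigma_jV_i^pV_j
\]
is $O(b_i+b_i^{p-1})$ on $B_i$ and $O(T^2+T^p)$ off $B$. Its integral is $o(L)$ by \eqref{G1} and \eqref{G2}. Moreover, $\langle g_iW_i,g_jW_j\rangle=(1+o(1))\int V_i^pV_j$. With \eqref{G5} we obtain
\[
J(Uv_*)=\sum_{i\ge0}\varphi(W_i)+\sum_{i\ge1}\int V_i^p\Big(V_0-\frac12\sum_{j\ne0,i}V_j\Big)+o(L).
\]
By \eqref{G5} the $i$-th integral may be restricted to $B_i'$, where \eqref{back} applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Put $E_*=(m+1)E_0$. By \eqref{E3},
\[
\sum\sm_i\pi_i\le\sum\sm_i\alpha_i+C|d\Phi|+o(L).
\]
Insert this in \eqref{E1} and use $\varphi\ge E_0$. For small $\varepsilon,\eta$ we get, with constants independent of $m$,
\begin{equation}\label{key}
cL\le\Phi-E_*+C|d\Phi|,\qquad\Big|\Phi-\sum_{i\ge0}\varphi(W_i)\Big|\le CL .
\end{equation}
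Also, by \eqref{E3} and the choice of $M$,
\begin{equation}\label{exit}
r_i\partial_{r_i}\Phi\le-c\tau_i\quad\text{if }P_i\ge M .
\end{equation}
Fix a small $\eta$, and then a smaller $\varepsilon$. By \eqref{E2} we may assume that $-\nabla_{W_i}\Phi$ points strictly into $\Sigma_\eta$ whenever $W_i\in\partial\Sigma_\eta$.

\medskip
\noindent\emph{Step 1: Points on a circle.} By a circle we mean a Euclidean circle in $\R^N$, or a straight line together with $\infty$. Let $K_m$ be the infimum of $m^{-2}\sum_{i\ne j}k(\omega_i,\omega_j)$ over all $m$-tuples lying on a circle. We claim that $K_m\to\infty$.

Otherwise, a subsequence of the corresponding empirical measures converges to a probability measure $\nu$ carried by a circle or a point. Truncating $k$ shows that $\iint k\,d\nu\,d\nu<\infty$. So $\nu$ has no atoms, and it gives positive mass to a bounded arc. On bounded sets $|y^{-1}x|\lesssim|x-y|_e^{1/s}$. Moreover $s\le Q-2$: this is clear if $s=1$, and otherwise the first and last layers contribute at least $2+s$ to $Q$. Hence $k(x,y)\gtrsim|x-y|_e^{-1}$ on the arc. Cutting the arc into $O(2^j)$ pieces of length at most $2^{-j}$ and using the Cauchy--Schwarz inequality, we find that the pairs of points of the arc with $|x-y|_e\le2^{-j}$ have $\nu\times\nu$-measure at least $c2^{-j}$. Summing over $j$ gives $\iint k\,d\nu\,d\nu=\infty$, a contradiction.

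\medskip
\noindent\emph{Step 2: A family and a dual set.} Let $\mathcal Z$ be the set of $m$-tuples of distinct points which lie on a circle in the cyclic order $\omega_1,\dots,\omega_m$. The points $\omega_1,\omega_2,\omega_m$ determine the circle, so $\mathcal Z$ is a manifold of dimension $3N+m-3$. We identify $(\omega,r)\in\mathcal F:=\mathcal Z\times(0,r_0)$ with the configuration
\[
g_0=\mathrm{id},\qquad g_i=g(\omega_i,r),\qquad W_0=\dots=W_m=U .
\]
On $\mathcal F$ we have $P\ge mr^\kappa K_m$ and $L\approx mr^\kappa$. Thus there are numbers $\epsilon_m\approx1/K_m$ such that, for large $m$, the configurations in $\mathcal F\cap\{P<4M\}$ are admissible and satisfy
\begin{equation}\label{upper}
L\le\epsilon_m,\qquad\Phi\le E_*+Cmr^\kappa\le E_*+\epsilon_m .
\end{equation}
Fix $m$ so large that $\epsilon_m$ is much smaller than $\varepsilon$.

For any configuration put
\[
\Theta=\big(\omega_1,\omega_2,\omega_m;\ |\omega_3|_e,\dots,|\omega_{m-1}|_e;\ L\big).
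\]
Let $y_*=(0,\mathbf e,\infty;\ 2,\dots,m-2;\ \ell)$, where $|\mathbf e|_e=1$ and $\ell>0$ is small, depending on $m$. On $\{\Theta=y_*\}$ the points $\omega_i$ are uniformly separated, so $P=O_m(\ell)$. By \eqref{E1}, for small $\ell$ there is $\gamma_m>0$ such that
\begin{equation}\label{lower}
P<M\quad\text{and}\quad\Phi\ge E_*+2\gamma_m\qquad\text{on }\{\Theta=y_*\}.
\end{equation}

Near $y_*$ the target of $\Theta$ is a manifold of the same dimension as $\mathcal F$. The point $y_*$ has exactly one preimage in $\mathcal F$. Indeed, the circle must be $\R\mathbf e\cup\{\infty\}$, the cyclic order forces $\omega_j=(j-1)\mathbf e$ for $j<m$, and $L$ is strictly increasing in $r$ by Lemma \ref{L2}(iii). The line $\R\mathbf e$ is transversal to the spheres $\{|x|_e=j-1\}$, so $\Theta|_{\mathcal F}$ is a local homeomorphism at this preimage. Its degree modulo $2$ over $y_*$ is therefore $1$.

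\medskip
\noindent\emph{Step 3: Almost critical configurations.} We claim that $\inf_{\mathcal A}|d\Phi|=0$, where
\[
\mathcal A=\{P\le2M,\ L\le\varepsilon,\ E_*+\gamma_m\le\Phi\le E_*+\epsilon_m\}.
\]
Suppose instead that $|d\Phi|\ge\gamma$ on $\mathcal A$, with $0<\gamma\le1$. We construct two smooth vector fields by partitions of unity.

On $\{d\Phi\ne0\}$, normalizing each nonzero component of $-\nabla\Phi$ leads to a field $\mathcal X_1$ of norm at most $2$ with $d\Phi(\mathcal X_1)\le-\frac12|d\Phi|$. It points inward whenever some $W_i\in\partial\Sigma_\eta$. Since $|YU|\lesssim|Y|\,U$, the logarithm of each $\langle g_0U,g_iU\rangle$ changes at a bounded rate along $\mathcal X_1$. In particular $|dL(\mathcal X_1)|\lesssim L$.

On $\{P>M\}$ we use convex combinations of the fields $(c\tau_i)^{-1}r_i\partial_{r_i}$ with $P_i>M$. By \eqref{exit} this gives a field $\mathcal X_2$ with $d\Phi(\mathcal X_2)\le-1$ and $|dL(\mathcal X_2)|\lesssim1$. It fixes $g_0$ and all $W_i$ and $\omega_i$, and it decreases no $r_i$. Hence it decreases neither $P$ nor any $\langle g_0U,g_iU\rangle$.

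On $\{L\le\varepsilon,\ \Phi\le E_*+\epsilon_m\}$ let
\[
\mathcal X=\zeta_0\big((1-\zeta_1)\mathcal X_1+\zeta_1\mathcal X_2\big),
\]
with smooth cutoff functions $\zeta_0,\zeta_1$ taking values in $[0,1]$ and chosen as follows.
\begin{itemize}
\item $\zeta_1=0$ near $\{P\le M\}$, and $\zeta_1=1$ near $\{P\ge2M\}$.
\item $\zeta_0=0$ near $\{P\ge3M\}\cup\{\Phi\le E_*+\gamma_m\}$, and $\zeta_0=1$ on $\{P\le2M,\ \Phi\ge E_*+2\gamma_m\}$.
\end{itemize}
We move the points of $\mathcal F$ by the flow $\phi_t$ of $\mathcal X$, leaving those with $P\ge3M$ fixed.

On the part of this region where $\varepsilon/2\le L\le\varepsilon$, \eqref{key} gives $|d\Phi|\gtrsim\varepsilon$. There we have $|dL(\mathcal X)|\le-C\,d\Phi(\mathcal X)$, with $C$ independent of $m$. The total decrease of $\Phi$ along a trajectory is at most $\epsilon_m$. By \eqref{upper}, no trajectory starting in $\mathcal F\cap\{P<4M\}$ reaches $L=\varepsilon$. On bounded time intervals each $\tau_i\approx\langle g_0U,g_iU\rangle$ is bounded below, so the speed is bounded. Thus $\phi_t$ is defined and continuous on $\mathcal F$ for all $t\ge0$. A trajectory which reaches $\{P\ge2M\}$ stays there.

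Suppose that $\Theta(\phi_t(z))=y_*$ for some $z=(\omega,r)\in\mathcal F$. By \eqref{lower}, we have $P<2M$ and $\Phi\ge E_*+2\gamma_m$ along the whole trajectory up to time $t$. This has two consequences. First, \eqref{upper} confines $r$ to a compact subinterval of $(0,r_0)$, and then $P(z)<2M$ separates the points $\omega_i$. So $z$ lies in a compact subset of $\mathcal F$ which does not depend on $t$. Second, $\Phi$ decreases at rate at least $\gamma/2$ along the trajectory, so $t\le2\epsilon_m/\gamma$.

By the first consequence, $\Theta\circ\phi_t$ has degree $1$ modulo $2$ over $y_*$ for every $t$. By the second, $y_*$ has no preimage for large $t$. This contradiction proves the claim.

\medskip
\noindent\emph{Step 4: Passage to the limit.} Keep $m$ fixed and take configurations in $\mathcal A$ with $g_0=\mathrm{id}$ and $|d\Phi|\to0$. Then all $c_i\to0$ by Lemma \ref{L5}. Along a subsequence all $W_i$, $\omega_i$ and $r_i$ converge.

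If $L\to0$, then $c(W_i)=c_i-\sigma_id_i\to0$ by \eqref{west}. Hence $\varphi(W_i)\to E_0$, and $\Phi\to E_*$ by \eqref{key}. This is impossible in $\mathcal A$. So the set $I=\{i\ge1:\lim r_i>0\}$ is nonempty. The limits of the pairs $(g_i,W_i)$, $i\in I\cup\{0\}$, form an admissible configuration. By \eqref{key} it satisfies
\begin{equation}\label{limit}
0<L\lesssim\epsilon_m,\qquad\sum_{i\in I\cup\{0\}}(\varphi(W_i)-E_0)\lesssim\epsilon_m .
\end{equation}

The functions $u$ associated with our sequence satisfy $J'(u)u=0$. Therefore $\langle u,u\rangle=Q\Phi$ is bounded. Also $J'(u)\to0$. So a subsequence converges weakly to a solution $u_m$ of \eqref{Y}. For $i\notin I\cup\{0\}$ we have $\|V_i\|_1\to0$, and hence
\[
\hat u_m=V_0-\sum_{i\in I}V_i+w,\qquad\|w\|_\infty\le C_0,\qquad\|w\|_1\le\gamma_0 .
\]
In particular $u_m=KF(u_m)\in X$. The constraints with indices in $I\cup\{0\}$ pass to the limit. Thus $u_m$ is the solution given by Lemma \ref{L4} for the limit configuration, and all its multipliers $c_i$ vanish. It follows that
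\begin{equation}\label{close}
\|\hat u_m-V_0\|_1+\max_{i\in I\cup\{0\}}|c(W_i)|\lesssim\epsilon_m .
\end{equation}
For large $m$, $u_m$ is positive somewhere by \eqref{close}. It is negative near $\omega_i$ for $i\in I$, because $V_i(\omega_i)\approx1/\tau_i$ is large.

Now let $m\to\infty$. By \eqref{close}, along a subsequence $W_0$ tends to some $V\in\cM$, and $u_m\to V$ in $L^1_{\rm loc}$. Suppose that infinitely many $u_m$ had the form $\pm g_mu$ for one solution $u$. They would converge weakly to $V\ne0$, so the elements $g_m$ would be bounded in $\cG$. Then $u$ would be equivalent to $V$, although $u$ changes sign. Hence the $u_m$ represent infinitely many equivalence classes. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

Let $n_m=1+\#I$ be the number of bubbles of $u_m$. Its configuration is a critical point of the corresponding reduced energy, by \eqref{dJ}. So \eqref{key} and \eqref{limit} give
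\[
0<J(u_m)-n_mE_0\lesssim\epsilon_m .
\]
It remains to prove that $n_m\to\infty$. We use a local Pohozaev identity.

Let $\mathcal E$ be the vector field generating the dilations, so that $\Lambda=-\kappa-\mathcal E$. For $\zeta\in C_c^\infty(\G)$ put
\[
\mathcal P_\zeta(u)=\int\Big(\frac12(\mathcal E\zeta)|\nabla u|^2+(\Lambda u)\nabla\zeta\cdot\nabla u\Big)dx .
\]
Let $u=gu_m$ with $g\in\cG$. By Lemma \ref{L4} and equivariance, $u_\lambda=(0,\lambda)u$ is a $C^1$ curve in $D$. Differentiate $\int\zeta\,(\frac12|\nabla u_\lambda|^2-\frac1{p+1}|u_\lambda|^{p+1})\,dx$ at $\lambda=1$, once directly using \eqref{Y} and once after a change of variables. This gives
\begin{equation}\label{poh}
\mathcal P_\zeta(u)=\frac1{p+1}\int(\mathcal E\zeta)|u|^{p+1}dx .
\end{equation}
Fix $\zeta$ equal to $1$ on $\{|y|\le1\}$ and to $0$ on $\{|y|\ge2\}$, and write $\mathcal P^t$ for the form associated with $\zeta\circ\delta_{1/t}$. The same computation, applied to $\Gamma$ away from the origin, shows that $\mathcal P^t(\Gamma)$ does not depend on $t$. It is also homogeneous of degree $2-Q$ in $t$. Hence $\mathcal P^t(\Gamma)=0$.

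Suppose that $n_m$ is constant along a subsequence. By \eqref{limit} and \eqref{close}, for large $m$ the configurations are admissible for arbitrarily small values of $\varepsilon$ and $\eta$. So the terms $o(1)$ of Section \ref{S3} tend to zero as $m\to\infty$, and \eqref{west} and \eqref{tail} give
\begin{equation}\label{outer}
\hat u_m=V_0-\sum_{j\in I}\sm_jk(\cdot,\omega_j)+o(1)\quad\text{off }B .
\end{equation}
Label the bubbles so that $r_1$ is the largest of the $r_j$, and put $\varsigma=\sqrt{r_1}\to0$. Then $\sm_j\lesssim\sm_1\approx\varsigma^{Q-2}$, and all the balls $B_j$ have radius $O(\varsigma)$. Pass to a subsequence along which each quotient $\rho(\omega_j,\omega_1)/\varsigma$ is bounded or tends to infinity. Let $I_1$ be the set of indices for which it is bounded. Within distance $O(\varsigma)$ of $\omega_1$, the other indices contribute $o(1)$ to \eqref{outer}. After passing to further subsequences, one of two cases occurs.

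\medskip
\noindent\emph{Case 1: $\varsigma[\omega_1]\to0$.} Put $\lambda=\varsigma[\omega_1]^2$ and
\[
\tilde u_m(y)=\frac{u_m(\omega_1\delta_\lambda y)}{\alpha_1U(\omega_1)},\qquad y_j=\lim\delta_{1/\lambda}(\omega_1^{-1}\omega_j)\in\G\quad(j\in I_1).
\]
For each large fixed $t$, \eqref{outer} shows that $\tilde u_m$ converges uniformly on $\{t/2\le|y|\le4t\}$ to
\[
H=1-H',\qquad H'(y)=\sum_{j\in I_1}\nu_j\Gamma(y_j^{-1}y),
\]
with constants $\nu_j\ge0$ and $\nu_1>0$. Since $\Lambda1=-\kappa$,
\[
\mathcal P^t(H)=\kappa\sum_{j\in I_1}\nu_j+\mathcal P^t(H')=\kappa\sum_{j\in I_1}\nu_j+O(t^{2-Q}).
\]

\medskip
\noindent\emph{Case 2: $\rho(\omega_1,\infty)\lesssim\varsigma$.} Put
\[
\tilde u_m(y)=\frac{u_m(\delta_{1/\varsigma}y)}{\varsigma^{Q-2}V_0(\infty)\int U^pdx},\qquad y_j=\lim\delta_\varsigma\omega_j\in\Sp\setminus\{0\}\quad(j\in I_1).
\]
For each small fixed $t$, \eqref{outer} shows that $\tilde u_m$ converges uniformly on $\{t/2\le|y|\le4t\}$ to
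\[
H=\Gamma-H',\qquad H'(y)=\sum_{j\in I_1}\nu_j\frac{\Gamma(y_j^{-1}y)}{\Gamma(y_j)},
\]
with $\nu_j\ge0$ and $\nu_1>0$. The quotient is to be read as $1$ if $y_j=\infty$. The function $H'$ is smooth near $0$, and $H'(0)>0$. Using $\mathcal P^t(\Gamma)=0$ and scaling, we get
\[
\mathcal P^t(H)=\kappa H'(0)+O(t).
\]

In both cases we can fix $t$ so that $H>0$ on the annulus and $\mathcal P^t(H)>0$. In both cases $-\Delta\tilde u_m=\varrho_mF(\tilde u_m)$ with constants $\varrho_m\approx\varsigma^2\to0$. Since $F$ is smooth on $(0,\infty)$, interior subelliptic estimates give $\tilde u_m\to H$ smoothly on $\{t\le|y|\le2t\}$. But \eqref{poh} gives $\mathcal P^t(\tilde u_m)=O(\varrho_m)$, so $\mathcal P^t(H)=0$. This contradiction shows that $n_m\to\infty$. \qed

\end{document}
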